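\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title[Closability of Wiener-Hopf forms]{A short proof of the closability
criterion for Wiener-Hopf forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Yafaev, the closable semibounded Wiener-Hopf forms in
$L^2(\R_+)$ are exactly those generated by absolutely continuous measures.
His proof goes through an extension of the F.~and M.~Riesz theorem. We give
a short direct proof that needs only elementary Hilbert space theory and
Fourier inversion.
\end{abstract}

\maketitle

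\section{Introduction. Main result}

{\bf 1.1.}
A distribution $w\in C_0^\infty(\R)'$ generates the Wiener-Hopf form
\begin{equation}
w[f,g]=\int_{\R_+}\int_{\R_+} w(x-y)f(y)\ov{g(x)}\,dx\,dy,
\quad f,g\in\D:=C_0^\infty(\R_+).
\label{eq:form}
\end{equation}
The double integral stands for the value of $w$ on the test function
\begin{equation}
\theta(x)=\int_\R f(y)\ov{g(x+y)}\,dy.
\label{eq:theta}
\end{equation}
Functions on $\R_+$ are extended by zero to $\R$, and $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $L^2(\R_+)$. Throughout, the form is real and
semibounded: for some $\gamma\in\R$,
\begin{equation}
w[f,f]\geq\gamma\|f\|^2,\quad f\in\D.
\label{eq:semi}
\end{equation}
It is called {\it closable} if $w[f_n,f_n]\to0$ for every sequence
$f_n\in\D$ such that
\begin{equation}
\|f_n\|\to0,\quad w[f_n-f_m,f_n-f_m]\to0\quad\text{as } n,m\to\infty.
\label{eq:clos}
\end{equation}
This is the condition under which the form defines a self-adjoint
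Wiener-Hopf operator $W$.

\medskip

{\bf 1.2.}
The criterion for closability is stated in terms of the measure given by the
Bochner-Schwartz theorem \cite[Chapter~II, \S3]{GV}.

\begin{theorem}\label{BS}
If a distribution $w$ is non-negative on all functions \eqref{eq:theta} with
$f=g\in C_0^\infty(\R)$, then, in the sense of distributions,
\begin{equation}
w(x)=\frac1{2\pi}\int_\R e^{-ix\lambda}\,d\M(\lambda),
\label{eq:BS}
\end{equation}
where $\M$ is a uniquely determined non-negative measure such that
$\int_\R(1+\lambda^2)^{-p}\,d\M(\lambda)<\infty$ for some $p$.
\end{theorem}

A common translation of $f$ and $g$ does not change $\theta$. Hence, under
assumption \eqref{eq:semi}, Theorem~\ref{BS} applies to $w-\gamma\delta$.
Since $\delta$ corresponds to the Lebesgue measure, $w$ itself has the form
\eqref{eq:BS} with $d\M(\lambda)\geq\gamma\,d\lambda$.

Our aim is a new proof of the main result of D.~R.~Yafaev's paper \cite{Y}.

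\begin{theorem}[{\cite[Theorem~1.3]{Y}}]\label{main}
Suppose that $w\in C_0^\infty(\R)'$ satisfies \eqref{eq:semi} with some
$\gamma\in\R$. For the form \eqref{eq:form} to be closable in $L^2(\R_+)$, it
is necessary and sufficient that the measure $\M$ in \eqref{eq:BS} be
absolutely continuous with respect to the Lebesgue measure.
\end{theorem}

\medskip

{\bf 1.3.}
The substance of the theorem is the necessity. The proof in \cite{Y}, the
only earlier one known to us, leads to {\it complex} measures $u\,d\M$ whose
Fourier transforms are controlled on a half-line only. Their absolute
continuity is obtained from the F.~and M.~Riesz theorem, which first has to
be extended to measures of polynomial growth. The proof of the discrete
version in \cite{YT,YS} also rests on the F.~and M.~Riesz theorem.

We work instead with {\it positive} measures $|u|^2d\M$, where $u$ is the
Fourier image of $W^{-1}g$ and $g$ has compact support. A function shifted
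far to the right misses the support of $g$, and because of this the Fourier
transform of $|u|^2d\M$ vanishes near $+\infty$. As the measure is real, the
transform vanishes near $-\infty$ too. So it has compact support, and
absolute continuity is immediate.

The device of applying a one-sided orthogonality relation to $|u|^2d\M$ and
then conjugating is borrowed from H.~Helson and D.~Lowdenslager \cite{HL},
who used it in prediction theory. What we add is the observation that, for
the vectors $W^{-1}g$, it gives Theorem~\ref{main} directly.

\medskip

{\bf 1.4.}
Section~2 fixes the notation, and Section~3 contains the proof. Section~4, on
which the proof does not depend, compares it with earlier work and applies
it to Toeplitz forms and to half-spaces.

\section{Wiener-Hopf forms. Generalities}

{\bf 2.1.}
Adding $\beta\|f\|^2$ to the form adds $\beta\,d\lambda$ to $d\M$, which
affects neither closability nor absolute continuity. We therefore assume that
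$\gamma=1$, so that
\begin{equation}
w[f,f]\geq\|f\|^2,\qquad d\M(\lambda)\geq d\lambda.
\label{eq:one}
\end{equation}

\medskip

{\bf 2.2.}
For $f\in\D$, let
\[
(Af)(\lambda)=\frac1{\sqrt{2\pi}}\int_{\R_+}e^{ix\lambda}f(x)\,dx.
\]
This is a Schwartz function, so it belongs to $L^2(\M):=L^2(\R;d\M)$. The
function \eqref{eq:theta} satisfies
$\int e^{-ix\lambda}\theta(x)\,dx=2\pi(Af)(\lambda)\ov{(Ag)(\lambda)}$.
Thus \eqref{eq:BS}, applied to $\theta$, reads
\begin{equation}
w[f,g]=\int_\R Af\,\ov{Ag}\,d\M.
\label{eq:iso}
\end{equation}
For $t\geq0$, the shifted function $f_t(x)=f(x-t)$ belongs to $\D$, is
supported in $(t,\infty)$, and satisfies $Af_t=e^{it\lambda}Af$.

\section{Proof of Theorem~\ref{main}}

{\bf 3.1.}
The sufficiency is routine; compare \cite[Subsection~2.4]{YS}. Let $\M$ be
absolutely continuous, and let $f_n$ satisfy \eqref{eq:clos}. By
\eqref{eq:iso}, the sequence $Af_n$ has a limit $u$ in $L^2(\M)$. By
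\eqref{eq:one}, it converges to $u$ in $L^2(\R)$ as well. Since
$\|Af_n\|_{L^2(\R)}=\|f_n\|\to0$, we have $u=0$ almost everywhere, and hence
$\M$-almost everywhere. Thus $w[f_n,f_n]=\|Af_n\|^2_{L^2(\M)}\to0$.

\medskip

{\bf 3.2.}
Now let the form be closable. This says precisely that the natural map into
$L^2(\R_+)$ from the completion $\D[w]$ of $\D$ in the norm $\sqrt{w[f,f]}$
is injective. So $\D[w]\subset L^2(\R_+)$ is a Hilbert space with the scalar
product $w[\cdot,\cdot]$. By \eqref{eq:iso}, $A$ extends by continuity to an
isometry $A\colon\D[w]\to L^2(\M)$.

For $g\in\D$, the functional $f\mapsto(f,g)$ is bounded on $\D[w]$ by
\eqref{eq:one}. Hence there is a unique $h_g\in\D[w]$ (namely, $W^{-1}g$)
such that
\begin{equation}
w[f,h_g]=(f,g),\quad f\in\D[w].
\label{eq:h}
\end{equation}
The vectors $h_g$ form a {\it dense} subspace of $\D[w]$. Indeed, if $f$ is
orthogonal to all of them, then $(f,g)=0$ for all $g\in\D$, and so $f=0$.

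\begin{lemma}\label{key}
For every $g\in\D$, the finite measure $|Ah_g|^2d\M$ is absolutely
continuous.
\end{lemma}

\begin{proof}
Let $g$ be supported in $(0,T)$. For $f\in\D$ and $t\geq T$, the supports of
$f_t$ and $g$ are disjoint, and therefore
\begin{equation}
\int_\R e^{it\lambda}Af\,\ov{Ah_g}\,d\M=w[f_t,h_g]=(f_t,g)=0.
\label{eq:key}
\end{equation}
Let $f\to h_g$ in $\D[w]$. Then $Af\to Ah_g$ in $L^2(\M)$, and we get
\[
\rho(t):=\int_\R e^{it\lambda}|Ah_g|^2\,d\M=0,\quad t\geq T.
\]
Since $\rho(-t)=\ov{\rho(t)}$, the continuous function $\rho$ is supported in
$[-T,T]$. By Fourier inversion, the measure $|Ah_g|^2d\M$ has the density
$(2\pi)^{-1}\int_{-T}^Te^{-it\lambda}\rho(t)\,dt$.
\end{proof}

Let $X$ be a Borel set of Lebesgue measure zero. By Lemma~\ref{key}, the
equality
\[
\int_X|Af|^2\,d\M=0
\]
holds for all $f=h_g$. These vectors are dense and $A$ is an isometry, so it
holds for all $f\in\D[w]$. Given $r>0$, take a non-zero $f\geq0$ in $\D$
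supported in $(0,1/r)$. For $|\lambda|\leq r$, we have $\cos x\lambda>0$ on
the support of $f$, whence $\operatorname{Re}(Af)(\lambda)>0$. Therefore
$\M(X\cap[-r,r])=0$ for all $r$, that is, $\M(X)=0$. This proves
Theorem~\ref{main}. \qed

\section{Discussion}

{\bf 4.1.}
The proof of the necessity in \cite{Y} has three ingredients. The first is
the description of the adjoint of $A$, regarded as an unbounded operator from
$L^2(\R_+)$ to $L^2(\M)$. The second is the F.~and M.~Riesz theorem on the
circle. The third is its transfer to measures of polynomial growth on the
line \cite[Theorem~1.4]{Y}, by means of the Cayley transform, identities for
Laguerre polynomials and a differential equation for distributions.
Subsection~3.2 replaces all three; none of them is used or reproved here. The
growth of $\M$ causes no difficulty, because the measures in Lemma~\ref{key}
are automatically finite.

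\medskip

{\bf 4.2.}
The argument also proves the discrete criterion \cite[Theorem~1.3]{YT}. Here
$\M$ is a finite measure on the unit circle, $\D$ consists of finitely
supported sequences, and $(Af)(z)=\sum_{n\geq0}f_nz^n$. Relation
\eqref{eq:key}, with integer $t$, shows that $|Ah_g|^2d\M$ has finitely many
non-zero Fourier coefficients, so that its density is a trigonometric
polynomial. In the last step one takes $Af=1$.

Related Hilbert space methods have been developed in the discrete setting.
M.~T.~Jury and R.~T.~W.~Martin \cite[Theorem~5.3]{JM} obtain a
non-commutative version of the criterion within their theory of Lebesgue
decomposition. J.~Bal, Martin and F.~Naderi \cite{BMN} characterize absolute
continuity of finite measures on the circle by a density condition in a
reproducing kernel space of Cauchy transforms; the density of our vectors
$h_g$ is a condition of the same kind. As explained in
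\cite[Subsection~6.1]{Y}, a change of variables does not turn the discrete
criterion into Theorem~\ref{main}: the domains of the forms do not match, and
the exponent $p$ is unrestricted.

\medskip

{\bf 4.3.}
Finally, the proof works in a setting where the analogue of the F.~and
M.~Riesz theorem is false. Let $\Omega=\{x\in\R^d:x_1>0\}$ with $d\geq2$. The
finite measure $d\mu=(\lambda_1-i)^{-2}d\lambda_1$ carried by the first
coordinate axis is singular, although
$\int e^{-ix\cdot\lambda}d\mu(\lambda)=0$ for all $x\in\Omega$. Nevertheless
the criterion persists. Below, $A$ is defined by the $d$-dimensional unitary
Fourier transform.

\begin{proposition}
Let $d\M(\lambda)\geq\gamma\,d\lambda$ be a measure of polynomial growth on
$\R^d$. The form $\int|Af|^2d\M$, defined on $C_0^\infty(\Omega)$, is
closable in $L^2(\Omega)$ if and only if $\M$ is absolutely continuous.
\end{proposition}

\begin{proof}
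We repeat Section~3, taking the last function $f$ with support in
$\Omega\cap\{|x|<1/r\}$. Only the proof of Lemma~\ref{key} has to be changed.
The first two equalities in \eqref{eq:key} hold for all $t\in\Omega$. Letting
$f\to h_g$, we obtain
\[
\rho(t)=\int_{\R^d}h_g(x-t)\ov{g(x)}\,dx,\quad t\in\Omega,
\]
where $h_g$ is extended by zero. The right-hand side is square integrable in
$t$ by Young's inequality, since $h_g\in L^2$ and $g\in L^1$. As
$\rho(-t)=\ov{\rho(t)}$, it follows that $\rho\in L^2(\R^d)$. By the
Plancherel theorem, the measure $|Ah_g|^2d\M$ has a density in $L^2(\R^d)$.
\end{proof}

\end{document}
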